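\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\clh}{{\scriptstyle\mathbf H}}
\newcommand{\HF}{\clh\mathfrak F}
\newcommand{\hf}[1]{\clh_{#1}\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ho}{\operatorname{H}}
\DeclareMathOperator{\hgt}{ht}

\title[Heights in Kropholler's hierarchy]{Heights of soluble and finitely presented groups in Kropholler's hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a fixed point theorem for direct products acting on acyclic complexes, we show that if $H$ is a finitely generated group in Kropholler's class $\HF$, then $H\wr\Z$ lies exactly one level higher in the hierarchy than $H$. It follows that the bound of Januszkiewicz, Kropholler and Leary for the height of a soluble group is sharp for every derived length.

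We also show that every countable successor ordinal is the height of a finitely generated elementary amenable group, and that every computable successor ordinal is the height of a finitely presented group.
\end{abstract}

\maketitle

\section{Introduction}

The class $\HF$ of hierarchically decomposable groups was introduced by Kropholler \cite{kropholler}. It contains all groups of finite virtual cohomological dimension, all countable linear groups and all countable elementary amenable groups. It is built in stages, which we index as in \cite{JKL}:
\begin{itemize}
\item $\hf0$ is the class of finite groups;
\item $\hf{\alpha+1}$ consists of the groups that act on a finite dimensional contractible CW-complex with all stabilisers in $\hf\alpha$;
\item $\hf\lambda=\bigcup_{\alpha<\lambda}\hf\alpha$ when $\lambda$ is a limit ordinal.
\end{itemize}
The union of these classes is $\HF$. The \emph{height} $\hgt G$ of a group $G\in\HF$ is the least $\alpha$ with $G\in\hf\alpha$. It is either zero or a successor ordinal. All actions on complexes in this paper are cellular, and the stabiliser of a cell is required to fix it pointwise.

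Lower bounds for the height have been hard to come by, and for a long time no group of height greater than three was known. Januszkiewicz, Kropholler and Leary \cite{JKL} reached every countable level by using quotients of the hyperbolic groups with fixed point properties from \cite{ABJLMS}. Their groups contain torsion, and they asked whether a torsion-free group can have height greater than three. Fournier-Facio and Sun \cite[Section 5.5]{FFS} answered this by constructing finitely generated torsion-free simple groups of height $\alpha+1$ for every countable $\alpha\geq1$.

These constructions leave open the problem of how high the soluble, the elementary amenable and the finitely presented groups can lie. A finitely generated soluble group of derived length $d$ has height at most $d$, and so a countable one has height at most $d+1$ \cite[Section 2]{JKL}. The best lower bound recorded there for a countable soluble group is three. It concerns a metabelian example of Kropholler, and rests on a case of the Bieri--Groves conjecture. We know of no amenable group and no finitely presented group in the literature that lies in $\HF$ but not in $\hf3$.

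In this note we show that in all three classes the height is unbounded. For a set $\Omega$ let $H^{(\Omega)}$ denote the restricted direct power of $H$. If $Q$ acts on $\Omega$, put $H\wr_\Omega Q=H^{(\Omega)}\rtimes Q$.

\bigskip\noindent{\bf Theorem A.} {\sl Let $H$ be a non-trivial finitely generated group in $\HF$. Let $Q$ be a countable group in $\hf1$ acting on a countably infinite set $\Omega$. Then
$$\hgt(H\wr_\Omega Q)=\hgt H+1.$$
In particular, $H^{(\N)}$ and $H\wr\Z$ both have height $\hgt H+1$.}

\bigskip
Applied to iterated wreath products of $\Z$, this shows that both bounds for soluble groups are attained for every $d$, and by torsion-free groups. Theorem A can also be iterated transfinitely. Recall that an ordinal is \emph{computable} if it is the order type of a recursive well-ordering.

\bigskip\noindent{\bf Theorem B.} {\sl
\begin{enumerate}[(i)]
\item For every countable ordinal $\alpha$ there is a finitely generated torsion-free elementary amenable group of height $\alpha+1$.
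\item For every computable ordinal $\alpha$ there is a finitely presented torsion-free group of height $\alpha+1$.
\item For all integers $n,d\geq1$ there is an elementary amenable group of type $\mathrm F_n$ and height $d$.
\end{enumerate}}

\medskip
Kropholler and Mislin \cite{KM} proved that an $\HF$-group of type $\FP_\infty$ has height at most one. By part (iii), no finite bound on the height follows from type $\mathrm F_n$ for any finite $n$.

We give two further applications. The class $\HF$ is not a Borel set in the space of marked groups. A finitely generated group of piecewise linear homeomorphisms of the interval lies in $\HF$ if and only if it is elementary amenable, and if it is soluble then its height equals its derived length.

All our lower bounds come from Theorem \ref{product}, a fixed point theorem for direct products of arbitrary finitely generated groups. For actions on $\mathrm{CAT}(0)$ spaces, Bridson \cite{bridson} obtained fixed points for commuting subgroups from Helly's theorem, and in \cite{ABJLMS} convexity is replaced by Smith theory. Neither tool is available for a torsion-free group acting on an acyclic complex. We use instead the dimension shifting argument of \cite{kropholler}; see also \cite[Proposition 7.7]{DKLT}. That argument needs cohomology to commute with direct sums. We arrange this by covering the product with a product of free groups.

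\section{Background on the hierarchy}

Here we collect the upper bounds that we need. An induction shows that each class $\hf\alpha$ is closed under taking subgroups, and we use this without comment. Every $G$-CW-complex is $G$-homotopy equivalent to a simplicial one of the same dimension, so we may take complexes to be simplicial when convenient.

The first lemma is the join construction of \cite{KM} and \cite[Section 2]{JKL}.

\begin{lemma}\label{join}
Let $G$ act on a finite dimensional contractible complex $X$. Suppose there is an integer $n$ such that every stabiliser acts on a contractible complex of dimension at most $n$ with stabilisers in $\hf\alpha$. Then $G\in\hf{\alpha+1}$.
\end{lemma}

\begin{proof}
Take all complexes to be simplicial. For one vertex $v$ in each $G$-orbit choose a $G_v$-complex $Y_v$ as in the hypothesis, and write $G\times_{G_v}Y_v=\coprod_{w\in Gv}Y_w$. Let $Y$ be the union of the joins $Y_{w_0}*\dots*Y_{w_r}$, taken over all simplices $\{w_0,\dots,w_r\}$ of $X$. This is a $G$-complex of dimension less than $(n+1)(\dim X+1)$ with stabilisers in $\hf\alpha$. Under the natural simplicial map $Y\to X$ the preimage of each closed simplex is contractible. Hence $Y$ is contractible.
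\end{proof}

A countable group is the union of an ascending chain of finitely generated subgroups, so it acts on a tree with finitely generated stabilisers. Thus Lemma \ref{join} has the following special case.

\begin{lemma}\label{local}
Let a countable group $G$ act on a finite dimensional contractible complex. If every finitely generated subgroup of every stabiliser lies in $\hf\alpha$, then $G\in\hf{\alpha+1}$.\qed
\end{lemma}

\begin{lemma}\label{closure}
Each class $\hf\alpha$ is closed under finite direct products and under passing to overgroups of finite index.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Only the step from $\alpha$ to $\alpha+1$ needs comment. For a direct product, take the product of the complexes.

Let $N$ have finite index $r$ in $G$, and let $N$ act on a finite dimensional contractible simplicial complex with face poset $P$ and with stabilisers in $\hf\alpha$. Then $G$ acts on the poset of $N$-maps $G\to P$. This poset is isomorphic to $P^r$, so its order complex is finite dimensional and contractible. The stabiliser in $N$ of a map $\varphi$ fixes $\varphi(1)$. Hence the stabiliser of $\varphi$ in $G$ has a subgroup of finite index in $\hf\alpha$, and it lies in $\hf\alpha$ by induction.
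\end{proof}

\begin{lemma}\label{upper}
Let $G$ be a countable group.
\begin{enumerate}[(a)]
\item Let $N$ be a normal subgroup with $G/N\in\hf1$. If every finitely generated subgroup of $N$ lies in $\hf\alpha$, then $G\in\hf{\alpha+1}$.
\item If $G$ is finitely generated and $[G,G]\in\hf{\alpha+1}$, then $G\in\hf{\alpha+1}$.
\item If $G$ is an HNN-extension of a group in $\hf{\alpha+1}$, then $G\in\hf{\alpha+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Through $G/N$, the group $G$ acts on a finite dimensional contractible complex whose stabilisers contain $N$ with finite index. Their finitely generated subgroups lie in $\hf\alpha$ by Lemma \ref{closure}, so Lemma \ref{local} applies.

(b) Let $N/[G,G]$ be the torsion subgroup of $G/[G,G]$. Then $N\in\hf{\alpha+1}$ by Lemma \ref{closure}, and $G$ acts on a Euclidean space with all stabilisers equal to $N$. Now use Lemma \ref{join}.

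(c) Apply Lemma \ref{join} to the Bass--Serre tree.
\end{proof}

The last lemma allows us to turn lower bounds into exact values.

\begin{lemma}\label{intermediate}
Let $G\in\HF$ be finitely generated with $\hgt G>\alpha$. Then $G$ has a finitely generated subgroup of height exactly $\alpha+1$.
\end{lemma}

\begin{proof}
Among the finitely generated subgroups of height greater than $\alpha$, choose $L$ of least height. Then $L$ acts on a finite dimensional contractible complex whose stabilisers have height less than $\hgt L$. By the choice of $L$, their finitely generated subgroups lie in $\hf\alpha$. Lemma \ref{local} gives $\hgt L\leq\alpha+1$.
\end{proof}

\section{Actions of direct products}

Fix a non-zero commutative ring $R$. Let $\Gamma=F_1\times\dots\times F_k$ be a product of finitely generated free groups, and for $B\subseteq\{1,\dots,k\}$ put $F_B=\prod_{i\in B}F_i$. If $\Delta$ is a $\Gamma$-set, we call an $R\Gamma$-module $M$ \emph{$\Delta$-graded} if it has a decomposition $M=\bigoplus_{\delta\in\Delta}M_\delta$ into $R$-submodules such that $gM_\delta=M_{g\delta}$ for all $g\in\Gamma$ and $\delta\in\Delta$. The permutation module $R\Delta$ is an example.

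\begin{lemma}\label{depth}
Let $M$ be a $\Delta$-graded $R\Gamma$-module and let $i_1,\dots,i_m$ be distinct indices. Suppose that, for $1\leq r\leq m$, every orbit of $F_{i_r}$ on the set $F_{\{i_1,\dots,i_{r-1}\}}\backslash\Delta$ is infinite. Then $\Ho^n(\Gamma,M)=0$ for all $n<m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. Write $F=F_{i_1}$ and $\Gamma=F\times\Gamma'$. The support of an $F$-invariant element of $M$ is a finite $F$-invariant subset of $\Delta$, and so it is empty. Thus $\Ho^0(F,M)=0$. As $F$ is free, $\Ho^q(F,M)=0$ for $q\geq2$ as well. The Lyndon--Hochschild--Serre spectral sequence therefore gives
$$\Ho^n(\Gamma,M)\cong\Ho^{n-1}(\Gamma',\Ho^1(F,M)).$$
Since $F$ is free of finite rank, $\Ho^1(F,-)$ commutes with direct sums. Hence
$$\Ho^1(F,M)=\bigoplus_{O\in F\backslash\Delta}\Ho^1\Big(F,\bigoplus_{\delta\in O}M_\delta\Big).$$
The group $\Gamma'$ commutes with $F$, so it acts on $\Ho^1(F,M)$ through its action on $M$. This decomposition therefore makes $\Ho^1(F,M)$ an $(F\backslash\Delta)$-graded $R\Gamma'$-module. The inductive hypothesis applies to it with the indices $i_2,\dots,i_m$.
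\end{proof}

\begin{theorem}\label{product}
Let $H_1,\dots,H_k$ be finitely generated groups, and let $G=H_1\times\dots\times H_k$ act on an $R$-acyclic complex $X$ of dimension at most $d$. Then there are a cell $\sigma$ and disjoint sets $B,B'\subseteq\{1,\dots,k\}$, each with at most $d$ elements, such that:
\begin{enumerate}[(a)]
\item the projection of $G_\sigma$ to $\prod_{i\notin B}H_i$ has finite index;
\item for each $i\notin B\cup B'$ there is a subgroup $U_i$ of finite index in $H_i$ with $[U_i,U_i]\leq G_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose finitely generated free groups $F_i$ mapping onto the $H_i$, and let $\Gamma=F_1\times\dots\times F_k$ act on $X$ through $G$. Both conclusions pass from $\Gamma$ to $G$, so it suffices to prove them for $\Gamma$.

\medskip\noindent(1) We first choose the cell. The augmented cellular chain complex
$$0\to C_d\to\dots\to C_0\to R\to0$$
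is exact. Put $Z_{-1}=R$ and $Z_j=\ker(C_j\to Z_{j-1})$, so that $Z_d=0$. If $\Ho^j(\Gamma,C_j)$ were zero for all $0\leq j\leq d$, the connecting homomorphisms
$$R=\Ho^0(\Gamma,Z_{-1})\to\Ho^1(\Gamma,Z_0)\to\dots\to\Ho^{d+1}(\Gamma,Z_d)=0$$
would all be injective, which is absurd. So $\Ho^j(\Gamma,C_j)\neq0$ for some $j\leq d$. The group $\Gamma$ has a finite classifying space, and hence its cohomology commutes with direct sums. There is therefore a $j$-cell $\sigma$ whose stabiliser $S=\Gamma_\sigma$ satisfies
\begin{equation}\label{nonzero}
\Ho^j(\Gamma,R[\Gamma/S])\neq0.
\end{equation}

\medskip\noindent(2) Say that an index $i$ \emph{depends on} a set $B$ if $F_i\cap F_BS$ has finite index in $F_i$. This holds in particular when $i\in B$. We claim that every $T\subseteq\{1,\dots,k\}$ has a subset $B$ with $|B|\leq d$ on which all members of $T$ depend.

Choose $i_1,i_2,\ldots\in T$, for as long as possible, so that $i_r$ does not depend on $\{i_1,\dots,i_{r-1}\}$. These indices are distinct. For $\Delta=\Gamma/S$ and any set $B$ we have $F_B\backslash\Delta=\Gamma/F_BS$. Since $F_i$ is normal in $\Gamma$, all its orbits on this set have cardinality $|F_i:F_i\cap F_BS|$. So if we could choose $d+1$ indices, Lemma \ref{depth} would contradict \eqref{nonzero}. The process thus stops after at most $d$ steps, and the claim follows.

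\medskip\noindent(3) Apply the claim to $\{1,\dots,k\}$ to obtain $B$, and then to the complement of $B$ to obtain $B'$. Every index depends on $B$, so $F_BS$ has finite index in $\Gamma$. This proves (a).

For (b) we use a commutator calculation familiar from the theory of subdirect products, cf.~\cite{BHMS}. Let $i\notin B\cup B'$. Then $i$ depends on both $B$ and $B'$, so
$$U_i=F_i\cap F_BS\cap F_{B'}S$$
has finite index in $F_i$. Given $u,u'\in U_i$, choose $b\in F_B$ and $b'\in F_{B'}$ with $bu,b'u'\in S$. The subgroups $F_i$, $F_B$ and $F_{B'}$ commute with one another. Hence $[u,u']=[bu,b'u']\in S$.
\end{proof}

\begin{remark}
One cannot replace $[U_i,U_i]$ by $U_i$ in (b), as is shown by the action of $\Z^k$ on the line through the sum of the coordinates.
\end{remark}

\section{Proof of Theorem A}

The lower bound holds in the following form, which we shall use again later.

\begin{proposition}\label{gap}
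Let $H$ be a non-trivial finitely generated group. Suppose that $G\in\HF$ contains a copy of $H^k$ for every $k$. Then $\hgt H<\hgt G$.
\end{proposition}

\begin{proof}
As $G$ is infinite, $\hgt G=\alpha+1$ for some $\alpha$. So $G$ acts on a contractible complex of some finite dimension $d$ with stabilisers in $\hf\alpha$. We apply Theorem \ref{product} to a subgroup $H^{2d+1}$, so that at least one index lies outside $B\cup B'$.

If $\alpha=0$, then the stabilisers are finite, and part (a) shows that $H$ is finite. Suppose that $\alpha\geq1$. By part (b) there is a subgroup $U$ of finite index in $H$ with $[U,U]\in\hf\alpha$. Then $\beta=\max\{\hgt[U,U],1\}$ is a successor ordinal and $\beta\leq\alpha$. Since $U$ is finitely generated, Lemma \ref{upper}(b) gives $U\in\hf\beta$. Hence $H\in\hf\beta$ by Lemma \ref{closure}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every finitely generated subgroup of $H^{(\Omega)}$ lies in a finite power of $H$, and so has height at most $\hgt H$ by Lemma \ref{closure}. By Lemma \ref{upper}(a), the group $H\wr_\Omega Q$ lies in $\HF$ and has height at most $\hgt H+1$. Proposition \ref{gap} gives the reverse inequality.
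\end{proof}

Finite generation cannot be dropped, since $H=\Z^{(\N)}$ is isomorphic to $H^{(\N)}$.

\begin{corollary}\label{soluble}
Let $d\geq1$. The greatest height of a finitely generated soluble group of derived length $d$ is $d$. The greatest height of a countable soluble group of derived length $d$ is $d+1$. Both are attained by torsion-free groups.
\end{corollary}

\begin{proof}
The upper bounds are those of \cite[Section 2]{JKL}; they also follow from Lemma \ref{upper}(a) by induction on $d$. Put $W_1=\Z$ and $W_{d+1}=W_d\wr\Z$. Then $W_d$ is finitely generated, torsion-free and soluble of derived length $d$. Theorem A gives $\hgt W_d=d$ and $\hgt W_d^{(\N)}=d+1$.
\end{proof}

\section{Proof of Theorem B}

To pass limit ordinals we use a version of the wreath product embeddings of B.~H.~Neumann and H.~Neumann \cite{NN} and P.~Hall \cite{hall}, keeping track of the word problem. By a \emph{marked group} we mean a group with an ordered pair of generators.

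\begin{lemma}\label{embed}
Let $I\subseteq\N$ and let $(G_i)_{i\in I}$ be marked groups. There is an infinite marked group $E=E\big((G_i)_{i\in I}\big)$ with the following properties.
\begin{enumerate}[(a)]
\item $E$ contains $G_i^k$ for all $i\in I$ and all $k$.
\item If all $G_i$ are torsion-free and elementary amenable, then so is $E$.
\item There is an algorithm, independent of $I$ and of the $G_i$, that does the following. Given a word $w$, it either declares correctly that $w\neq1$ in $E$, or produces a finite list of pairs $(i,v)$, with $i\in\N$ and $v$ a word shorter than $w$. In the second case, $w=1$ in $E$ if and only if $v=1$ in $G_i$ for every listed pair with $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\bigoplus_{i\in I}G_i$. Let $c_{2i},c_{2i+1}$ be the generators of $G_i$ if $i\in I$, and put $c_{2i}=c_{2i+1}=1$ otherwise. Consider the unrestricted wreath product $C^\Z\rtimes\langle s\rangle$, in which $(s^{-m}\varphi s^m)(y)=\varphi(y+m)$. For $c\in C$ let $c^+\in C^\Z$ take the value $c$ at all $y\geq0$ and the value $1$ elsewhere. Define
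$$d_{2j}=s,\qquad d_{2j+1}=c_j^+,\qquad D=\langle d_0,d_1,d_2,\dots\rangle.$$
Next, in the unrestricted wreath product $D^\Z\rtimes\langle t\rangle$, let $f$ take the value $d_j$ at $2^j$ for each $j\geq0$, and the value $1$ elsewhere. We put $E=\langle f,t\rangle$.

The conjugate $f_m=t^{-m}ft^m$ is supported in $P_m=\{2^j-m\mid j\geq0\}$. A non-zero integer is a difference of two powers of $2$ in at most one way. So if $m\neq m'$, then $P_m\cap P_{m'}$ has at most one point.

\medskip\noindent(a) The map $c\mapsto c^+$ is a homomorphism, so $c^+\in D$ for all $c\in C$. The commutator $(c^+)^{-1}s^{-1}c^+s$ takes the value $c$ at $-1$ and is trivial elsewhere. Conjugating by powers of $s$, we see that $C^{(\Z)}\leq[D,D]$.

For $j\neq j'$, the element $[f_{2^j},f_{2^{j'}}]$ takes the value $[d_j,d_{j'}]$ at $0$ and is trivial elsewhere. Moreover, $f_{2^l}$ acts on the copy of $D$ at the coordinate $0$ as conjugation by $d_l$. Hence $E$ contains a copy of $[D,D]$, and therefore of $C^{(\Z)}$.

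\medskip\noindent(b) If $C$ is torsion-free, then so are both unrestricted wreath products. The functions in $D\cap C^\Z$ are trivial near $-\infty$ and constant near $+\infty$, so $D/C^{(\Z)}$ embeds in $C\times\Z$. Thus $D$ is elementary amenable when $C$ is. The commutators $[f_m,f_{m'}]$ have finite support, so $E/(E\cap D^{(\Z)})$ is metabelian. Hence $E$ is elementary amenable too.

\medskip\noindent(c) Let $w$ be a word of length $\ell$ in $f$ and $t$. If its exponent sum in $t$ is non-zero, then $w\neq1$. Otherwise we rewrite $w$ as a product of elements $f_m^{\pm1}$ with $|m|\leq\ell$, one for each letter $f^{\pm1}$ of $w$. Let $e_m$ be the exponent sum of $f_m$ in this product.

Suppose that $x+m=2^a$ and $x+m'=2^b$, where $a>b$ and $|m|,|m'|\leq\ell$. Then $2^{a-1}\leq m-m'\leq2\ell$, and so $|x|\leq5\ell$. Thus a point $x$ with $|x|>5\ell$ lies in at most one $P_m$ with $|m|\leq\ell$. At such a point $w(x)=d_j^{e_m}$ if $x=2^j-m$, and $w(x)=1$ if $x$ lies in none of these sets. Taking $j$ large and even, we find that $w\neq1$ if some $e_m$ is non-zero.

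Assume that all $e_m$ vanish. If $t$ does not occur in $w$, then $w=1$ and we return the empty list. Otherwise, $w=1$ if and only if $w(x)=1$ for all $|x|\leq5\ell$. Each of these values is given explicitly by a word $u$ of length less than $\ell$ in the $d_j$.

Such a word $u$ is trivial in $D$ if and only if its exponent sum in $s$ is zero and $u(y)=1$ for all $|y|\leq\ell$. Indeed, when that sum is zero, $u$ is a function that is trivial for $y<-\ell$ and constant for $y\geq\ell$. Each $u(y)$ is given explicitly by a word of length less than $\ell$ in the $c_j$. Finally, a word in the $c_j$ is trivial in $C$ if and only if, for each $i\in I$, deleting all letters other than $c_{2i}^{\pm1}$ and $c_{2i+1}^{\pm1}$ leaves a word $v$ that is trivial in $G_i$. We list all pairs $(i,v)$ arising in this way with $i\in\N$ and $v$ non-empty.
\end{proof}

By a \emph{tree on $\N$} we mean a non-empty set $T$ of finite sequences of natural numbers that is closed under taking initial segments. Put $I(T)=\{i\mid(i)\in T\}$. For $i\in I(T)$, let $T_i$ be the tree of those $\tau$ for which the concatenation $(i)\tau$ lies in $T$. We call $T$ \emph{well-founded} if it has no infinite branch. For such $T$ we define an ordinal and a marked group recursively by
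$$\rho(T)=\sup_{i\in I(T)}\big(\rho(T_i)+1\big),\qquad G_T=E\big((G_{T_i})_{i\in I(T)}\big).$$

\begin{proposition}\label{trees}
Let $T$ be a well-founded tree on $\N$. Then $G_T$ is torsion-free and elementary amenable, and $\hgt G_T\geq\rho(T)$. If $T$ is recursive, then $G_T$ has soluble word problem.
\end{proposition}

\begin{proof}
We use induction on $\rho(T)$. By Lemma \ref{embed}(b), $G_T$ is torsion-free and elementary amenable. As it is countable, it lies in $\HF$ \cite{kropholler}. For each $i\in I(T)$, Lemma \ref{embed}(a) and Proposition \ref{gap} give
$$\hgt G_T\geq\hgt G_{T_i}+1\geq\rho(T_i)+1.$$
If $T$ is recursive, we solve the word problem by applying the algorithm of Lemma \ref{embed}(c) repeatedly. This terminates because the words become shorter at each step.
\end{proof}

We now show that Higman's embedding \cite{higman} can be carried out without changing the height. We need the theorem of Sapir \cite{sapir} that every finitely generated group with an aspherical recursive presentation embeds in a group with a finite aspherical presentation.

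\begin{proposition}\label{rope}
Let $G$ be a finitely generated torsion-free group with soluble word problem and of height $\alpha+1$. Then $G$ embeds in a finitely presented torsion-free group of height $\alpha+1$.
\end{proposition}

\begin{proof}
Write $G=F/N$, where $F$ is free on a finite set $A$. As the word problem is soluble, the Schreier basis $\mathcal B$ of $N$ associated with the shortlex transversal is recursive. Let $F'$ be a second copy of $F$, with basis $A'$. The double $L=F*_NF'$ has the recursive presentation
$$\langle A,A'\mid b=b'\ \ (b\in\mathcal B)\rangle.$$
Its presentation complex is homotopy equivalent to a graph of graphs with $\pi_1$-injective attaching maps, and so it is aspherical. By Sapir's theorem, $L$ embeds in a group $K$ with a finite aspherical presentation. In particular, $K$ is torsion-free and lies in $\hf1$.

Let $\phi\colon L\to G$ be the quotient map on $F$ and the trivial map on $F'$. Following Higman, we form the HNN-extension
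$$G^+=\big\langle K\times G,\ z\ \big|\ z^{-1}(l,1)z=(l,\phi(l))\ \text{ for } l\in L\big\rangle.$$
It is torsion-free and contains $G$. By Lemmas \ref{closure} and \ref{upper}(c), it has height $\alpha+1$.

To see that $G^+$ is finitely presented, write $\bar A$ for the generating set of $G$. Take the relations of $K$, the relations saying that $\bar A$ commutes with the generators of $K$, and the relations $z^{-1}az=a\bar a$ and $z^{-1}a'z=a'$ for $a\in A$. For a word $r\in N$, these finitely many relations imply that $z^{-1}rz=r\bar r$, that $z^{-1}r'z=r'$ and that $r=r'$. They therefore imply $\bar r=1$, so the relations of $G$ are redundant.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) and (ii). Choose a well-ordering of type $\alpha+1$ on a subset of $\N$, and let $T$ be the tree of its strictly decreasing finite sequences. Then $T$ is well-founded and $\rho(T)=\alpha+1$. By Proposition \ref{trees} and Lemma \ref{intermediate}, $G_T$ has a finitely generated subgroup $G$ of height $\alpha+1$. This proves (i). If $\alpha$ is computable, we may take $T$ to be recursive. Then $G$ has soluble word problem, and (ii) follows from Proposition \ref{rope}.

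\medskip\noindent(iii) We may assume that $n\geq2$. Let $\Omega=\{0,\dots,n\}\times\N$. Let $Q$ be Houghton's group of those permutations of $\Omega$ that are eventually translations on each of the $n+1$ rays. It is of type $\mathrm F_n$ \cite[Section 5]{brown}. It is an extension of the finitary symmetric group by $\Z^n$, so it is elementary amenable, and it lies in $\hf1$ by Lemma \ref{upper}(a). For each $i$ it has finitely many orbits on $\Omega^i$. The stabiliser of a point of $\Omega^i$ is isomorphic to $Q$, as one sees by renumbering the remaining points of each ray.

We use two criteria for a wreath product $H\wr_\Omega Q$.
\begin{itemize}
\item It is finitely presented if $H$ and $Q$ are finitely presented, $Q$ has finitely many orbits on $\Omega^2$, and the point stabilisers are finitely generated \cite{cornulier}.
\item When $H$ has infinite abelianisation, it is of type $\FP_n$ if $H$ and $Q$ are of type $\FP_n$ and, for $1\leq i\leq n$, the group $Q$ acts on $\Omega^i$ with finitely many orbits and with stabilisers of type $\FP_{n-i}$ \cite{BCK}.
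\end{itemize}
Put $V_1=\Z$ and $V_{d+1}=V_d\wr_\Omega Q$. Each $V_d$ is elementary amenable and has infinite abelianisation, so by induction it is of type $\mathrm F_n$. By Theorem A it has height $d$.
\end{proof}

The same construction shows that membership of $\HF$ is a complicated condition. The corresponding statement for elementary amenability is due to Wesolek and Williams \cite{WW}. Recall that the space of marked groups is the set of normal subgroups of the free group of rank two, with the topology of pointwise convergence.

\begin{corollary}\label{borel}
The marked groups in $\HF$ do not form a Borel set.
\end{corollary}

\begin{proof}
For any tree $T$ on $\N$, well-founded or not, repeated use of the algorithm of Lemma \ref{embed}(c) declares each word $w$ to be trivial or non-trivial. In doing so it tests only finitely many sequences for membership of $T$, all of length at most that of $w$.

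So on words of length at most $n$ its answers agree with the word problem of the group attached to the well-founded tree $\{\tau\in T\mid|\tau|\leq n\}$. The words declared trivial therefore form a normal subgroup. They define a marked group $G_T$ that depends continuously on $T$, and Lemma \ref{embed}(c) shows that $G_T=E\big((G_{T_i})_{i\in I(T)}\big)$ as before.

If $T$ is well-founded, then $G_T\in\HF$. If $T$ had an infinite branch and $G_T$ lay in $\HF$, then Lemma \ref{embed}(a) and Proposition \ref{gap} would give an infinite decreasing sequence of ordinals. Thus the preimage of $\HF$ under $T\mapsto G_T$ is the set of well-founded trees, which is not Borel \cite[27.1]{kechris}.
\end{proof}

\section{Groups of piecewise linear homeomorphisms}

In this section we compute the height throughout a natural class of groups, which includes the finitely generated subgroups of Thompson's group $F$. Let $\mathrm{PL}_+[0,1]$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many break points. Displacement arguments of the following kind were used by Calegari \cite{calegari}.

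\begin{lemma}\label{displace}
Let $G$ act by increasing homeomorphisms on each of the disjoint open intervals $J_1,\dots,J_m$, with no global fixed point in any of them. For every compact $K\subseteq J_1\cup\dots\cup J_m$ there is $g\in G$ with $gK\cap K=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $K_m=K\cap J_m$ is a compact interval. No orbit is bounded above in $J_m$, since its supremum would be a fixed point. So there is $h\in G$ with $K_m<hK_m$.

By induction, some $g\in G$ moves $(K\cup hK)\smallsetminus J_m$ off itself. Then both $gh$ and $h^{-1}g$ move $K\smallsetminus J_m$ off itself. If $ghK_m$ misses $K_m$, then $gh$ is the required element. If they have a common point $y$, then $gK_m<y<hK_m$, and $h^{-1}g$ is the required element.
\end{proof}

\begin{theorem}\label{pl}
Let $G$ be a non-trivial finitely generated subgroup of $\mathrm{PL}_+[0,1]$. Then $G\in\HF$ if and only if $G$ is elementary amenable. In that case
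$$\hgt G=\sup\{\hgt L\mid L\leq[G,G]\text{ finitely generated}\}+1.$$
If $G$ is soluble, then its height equals its derived length.
\end{theorem}

\begin{proof}
The complement of the fixed set of $G$ is a finite union of open intervals $J_1,\dots,J_m$. The slopes at their end points define homomorphisms from $G$ to an abelian group. Hence each finitely generated $L\leq[G,G]$ is supported in a compact set $K\subseteq J_1\cup\dots\cup J_m$. Applying Lemma \ref{displace} repeatedly, we find infinitely many pairwise disjoint translates of $K$. So $G$ contains $L^k$ for every $k$.

Suppose that $G\in\HF$. As $G$ is infinite, $\hgt G=\alpha+1$ for some $\alpha$. By Proposition \ref{gap}, every such $L$ has height at most $\alpha$. Together with Lemma \ref{upper}(a), this gives the formula. By induction on the height, every such $L$ is elementary amenable. Hence so are $[G,G]$ and $G$. Conversely, countable elementary amenable groups lie in $\HF$.

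If $G$ has derived length $d$, then the greatest derived length of a finitely generated subgroup of $[G,G]$ is $d-1$. The last statement now follows from the formula by induction on $d$.
\end{proof}

\section{Further questions}

There are only countably many finitely presented groups, so their heights are bounded by some countable ordinal. Theorem B(ii) would be a complete description of the infinite ones if the next question had a positive answer.

\begin{question}
Is the height of every finitely presented $\HF$-group a computable ordinal?
\end{question}

Our lower bounds require large direct products. Free soluble groups contain no direct product of two non-abelian subgroups, so the method does not decide the following.

\begin{question}
Does a free soluble group of finite rank at least two and derived length $d\geq3$ have height $d$?
\end{question}

Finally, Theorem \ref{pl} leads us to ask:

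\begin{question}
Is every amenable group in $\HF$ elementary amenable?
\end{question}

A positive answer would include the statement that amenable groups of finite cohomological dimension are elementary amenable.

\end{document}
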